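\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bE}{{\bf E}}
\begin{document}
\title{Exact excitonic line shape of the dynamical Franz-Keldysh effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact formula for the absorption edge of a two- or
three-dimensional semiconductor in a time-dependent electric field, with the
electron-hole attraction included to all orders. The strength, polarization and
waveform of the field are arbitrary. Each order in the Coulomb interaction
equals its known zero-field value times the average of a pure phase over a
field-independent probability distribution. The series converges at all times,
and gives the spectrum at any nonzero linewidth with an error bound that does
not depend on the field. We deduce interaction-independent sum rules and a
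power-law tail above the gap. In two dimensions, at fixed Gaussian resolution,
the time-averaged spectrum approaches the free-carrier one as the field
amplitude $F$ grows, but for the Coulomb interaction only as $F^{-1/3}$.

\smallskip\noindent
PACS numbers: 71.35.Cc, 78.20.Bh, 78.20.Jq
\end{abstract}
\maketitle

The absorption edge of a semiconductor has two classic descriptions, both
nearly seventy years old. That of Franz and Keldysh \cite{FK} includes a static
electric field but no electron-hole attraction, and that of Elliott
\cite{Elliott} includes the attraction but no field. Following early work by
Yacoby \cite{Yacoby}, Jauho and Johnsen \cite{JJ} treated strong harmonic
fields and found a shifted edge accompanied by side-bands. Their analytic
theory and its extensions \cite{free} concern free carriers. Yet the experiment
that revealed the effect was dominated by excitons \cite{Nordstrom}. These have
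been included through numerical solution of the Bethe-Salpeter equation
\cite{Nordstrom}, or through Floquet states that must be computed separately
\cite{Floquet}. Even for a static field the Coulomb problem is normally solved
numerically \cite{static}, while recent analytic work deals with
one-dimensional models \cite{Pedersen}.

In this Letter we derive a single formula that contains the results of
Refs.~\cite{FK,Elliott,JJ} as special cases. To our knowledge it is the first
explicit expression for the driven excitonic edge that holds for all fields and
interaction strengths with a controlled error. We shall show that the Coulomb
series can be arranged so that the field enters only through a real phase. The
tools have a long history: the Gaussian representation of $1/r$ \cite{Boys},
the summation of the Coulomb series at zero field \cite{GD}, and a contour
rotation related to the complex scaling of Doss \cite{Doss}. Boundedness of
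propagators for singular time-dependent potentials was studied by Yajima
\cite{Yajima}, and there are recent convergence and decay theorems for the
undriven Coulomb problem \cite{recent}. The bound found here is explicit, holds
for every driving field, and is attained in each order. Our model has two
parabolic bands, a uniform classical field and a weak probe. Scattering is
represented only by a linewidth.

We set $\hbar$, the charge and the reduced mass equal to one. In $d=2$ or $3$
dimensions the relative motion of the pair is governed by
\begin{align}
H(t)&=\tfrac12[{\bf p}-\bA(t)]^2-V(r),\nonumber\\
V(r)&=Z\int\frac{P(dz)}{\sqrt{r^2+z^2}},\label{H}
\end{align}
where $\bA(t)$ is any smooth function, $\bE=-\dot\bA$, and $P$ is a probability
distribution. The Coulomb interaction $Z/r$, which we always use in bulk,
corresponds to $z=0$. For $d=2$ a general $P$ describes the form factor of a
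quantum well, and an exponential $P$ gives the Rytova-Keldysh interaction of a
monolayer \cite{RK}. We write $R=Z^2/2$ and $\nu=(d-1)/2$. The binding energy
for $Z/r$ is then $E_b=R/\nu^2$.

The probe creates and annihilates pairs at zero separation. Its linear response
is therefore determined by $K(t,t')=U(t,t';{\bf 0},{\bf 0})$, where
$U(t,t';\br,\br')$ is the propagator of $H$. With $\omega$ measured from the
gap, the generalized density of states is
\begin{equation}\label{rho}
\rho(\omega,T)=\int\frac{d\tau}{2\pi}\,e^{i\omega\tau}w(\tau)
K\bigl(T+\tfrac\tau2,T-\tfrac\tau2\bigr).
\end{equation}
Here $w=e^{-\gamma|\tau|}$ for Lorentzian and $w=e^{-\gamma^2\tau^2/2}$ for
Gaussian broadening. The singularity at $\tau=0$ is treated as in zero field
\cite{sing}. For $Z=0$ and $w=1$, Eq.~(\ref{rho}) is the gauge-invariant
function of Ref.~\cite{JJ}. In a periodic field its average over $T$, denoted
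$\rho_{\rm ave}(\omega)$, gives the absorption of a monochromatic probe. Since
$K(t',t)=K(t,t')^*$, we need only consider $\tau=t-t'>0$.

Let $\bx(s)$, $0\le s\le\tau$, be the classical orbit from $\br'$ to $\br$ in
the field alone, so that $\ddot\bx=\bE(t'+s)$. The free propagator is
$U_0=(2\pi i\tau)^{-d/2}e^{iW}$, where $W$ is the action of this orbit. For the
closed orbit, $\br=\br'={\bf 0}$, we have $\dot\bx=\bar\bA-\bA$, where
$\bar\bA$ is the mean of $\bA$ over $[t',t]$. In that case $W=-S_0$, with
\begin{equation}\label{S0}
S_0=\frac12\int_0^\tau ds\,\dot\bx^2
=\frac12\int_{t'}^{t}dt_1\,[\bA(t_1)-\bar\bA]^2 .
\end{equation}

To include the interaction we write it as a superposition of Gaussians,
\begin{equation}\label{gauss}
V(r)=Z\int_0^\infty\frac{da}{\sqrt{2\pi a}}\,\varphi(a)\,e^{-ar^2/2}.
\end{equation}
The function $\varphi(a)=\int P(dz)e^{-az^2/2}$ is analytic for
${\rm Re}\,a>0$. It is continuous, with $|\varphi|\le1$, for ${\rm Re}\,a\ge0$.
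For the moment we replace $z^2$ by $z^2+\epsilon^2$. Then $V$ is bounded, and
the Dyson series $U=\sum_nU_n$ converges in operator norm. Its $n$th term is
$i^n$ times the integral of $U_0VU_0\cdots VU_0$ over the interaction times
$s_1<\dots<s_n$. We introduce the notation
\begin{gather}
\int_n=\int_{0<s_1<\dots<s_n<\tau}\!\!d^ns\,
\prod_{j=1}^n\int_0^\infty\frac{da_j}{\sqrt{2\pi a_j}},\nonumber\\
C_{jk}=\min(s_j,s_k)-s_js_k/\tau,\qquad D={\rm diag}(a_j),\nonumber\\
M=D^{1/2}CD^{1/2},\quad \bx_j=\bx(s_j),\quad \by_j=\sqrt{a_j}\,\bx_j .
\label{defs}
\end{gather}
The matrix $C$ is positive, and $C_{jj}=\sigma(s_j)$ with
$\sigma(s)=s(\tau-s)/\tau$. If $s_0=0$, $s_{n+1}=\tau$ and
${\bf v}_0={\bf v}_{n+1}={\bf 0}$, then
$\det C=\tau^{-1}\prod_{j=0}^n(s_{j+1}-s_j)$ and
\begin{equation}\label{Cinv}
{\bf v}\cdot C^{-1}{\bf v}
=\sum_{j=0}^n\frac{|{\bf v}_{j+1}-{\bf v}_j|^2}{s_{j+1}-s_j}.
\end{equation}

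We write the position of the $j$th interaction as $\bx_j+{\bf v}_j$. The action
is quadratic and is stationary on the orbit, so the product of the $n+1$ free
propagators equals
$U_0\det(2\pi iC)^{-d/2}\exp(i{\bf v}\cdot C^{-1}{\bf v}/2)$. After
Eq.~(\ref{gauss}) is inserted, the ${\bf v}$ integrals are absolutely
convergent Gaussians. They give $U_n=(iZ)^nU_0I_n(1)$, where
\begin{align}
I_n(\lambda)={}&\lambda^{n/2}\int_n
\frac{\prod_j\varphi(\lambda a_j)}{\det(1+i\lambda M)^{d/2}}\nonumber\\
&\times\exp\Bigl[-\frac\lambda2\,\by\cdot(1+i\lambda M)^{-1}\by\Bigr].
\label{In}
\end{align}
Powers of the determinant are products of principal powers of the eigenvalues.
The parameter $\lambda$ has been introduced by rescaling
$a_j\to\lambda a_j$.

The size of these integrals can be found exactly. Repeat the calculation in
imaginary time, with $V=Z/r$, $\bA=0$ and $\br=\br'={\bf 0}$. Every integrand
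is now positive, and the $n$th term of the heat kernel is $(2\pi\tau)^{-d/2}$
times
\begin{equation}\label{norm}
Z^n\int_n\det(1+M)^{-d/2}\equiv\beta_n(R\tau)^{n/2}.
\end{equation}
The power of $\tau$ follows from scaling. The Laplace transform of the heat
kernel, with variable $\kappa^2/2>E_b$, is the Coulomb Green function. At the
origin its terms of order $n\ge d-1$ add up to \cite{green}
\begin{equation}\label{digamma}
\frac{Z^{d-2}}{\pi}\sum_{k\ge1}\zeta(k+1,\nu)\Bigl(\frac Z\kappa\Bigr)^k,
\end{equation}
where $\zeta$ is the Hurwitz zeta function. Comparing powers of $Z$ gives
\begin{equation}\label{beta}
\beta_n^{3D}=\frac{4\sqrt\pi\,\zeta(n,1)}{\Gamma(\frac{n-1}2)},\qquad
\beta_n^{2D}=\frac{2\,\zeta(n+1,\frac12)}{\Gamma(\frac n2)} .
\end{equation}
The remaining values, $\beta_0=1$ and $\beta_1^{3D}=2\sqrt\pi$, follow directly
from Eq.~(\ref{norm}). Such coefficients are familiar from the statistical
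mechanics of plasmas \cite{Davies}. Since $\zeta(k+1,\nu)\le c\nu^{-k}$,
\begin{equation}\label{B}
B(\tau)\equiv\sum_n\beta_n(R\tau)^{n/2}\le c(1+\tau)^{d/2}e^{E_b\tau}.
\end{equation}
Here and below $c$ denotes constants that depend neither on the field nor on
$P$.

The central step is to let $\lambda\ne0$ range over the quadrant
${\rm Re}\,\lambda\ge0$, ${\rm Im}\,\lambda\le0$. There every eigenvalue $m>0$
of $M$ satisfies
\begin{equation}\label{quadrant}
|1+i\lambda m|\ge\frac{1+|\lambda|m}{\sqrt2},\qquad
{\rm Re}\,\frac1{\lambda^{-1}+im}\ge0 .
\end{equation}
Because $\by$ is real, the second inequality bounds the modulus of the
exponential in Eq.~(\ref{In}) by one. The first, together with
Eq.~(\ref{norm}), then provides an integrable majorant, locally uniformly in
$\lambda$. Thus $I_n$ is analytic inside the quadrant and continuous up to its
edges. Rescaling the $a_j$ shows that $I_n$ does not depend on $|\lambda|$, so
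it is constant. In particular $I_n(1)=I_n(-i)$.

At $\lambda=-i$ the determinant is that of Eq.~(\ref{norm}), and the exponent
is purely imaginary. Let $\langle\cdots\rangle_n$ be the average over the $s_j$
and $a_j$ with the positive weight of Eq.~(\ref{norm}), normalized to one. The
cutoff $\epsilon$ can now be removed \cite{cutoff}, and for the closed orbit we
arrive at our main result,
\begin{equation}\label{main}
\boxed{K(t,t')=\frac1{(2\pi i\tau)^{d/2}}\sum_{n=0}^\infty
\beta_n(iR\tau)^{n/2}\bigl\langle\Phi\,e^{-iS}\bigr\rangle_n}
\end{equation}
where
\begin{equation}\label{S}
S=S_0-\frac12\sum_{j,k=1}^n(D^{-1}+C)^{-1}_{jk}\,\bx_j\cdot\bx_k
\end{equation}
and $\Phi=\prod_j\varphi(-ia_j)$. For the Coulomb interaction $\Phi=1$, and in
general $|\Phi|\le1$. The field appears nowhere except in the real phase $S$.

Two inequalities follow. First, the rotation applies to any end points, so that
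\begin{equation}\label{bound}
|U_n(t,t';\br,\br')|\le(2\pi\tau)^{-d/2}\beta_n(R\tau)^{n/2}.
\end{equation}
Hence the series converges absolutely for all $\tau$ and $Z$, uniformly over
all fields. The bound cannot be improved, because the undriven Coulomb problem
attains it at $\br=\br'={\bf 0}$. Second, $0\le(D^{-1}+C)^{-1}\le C^{-1}$,
while Eq.~(\ref{Cinv}) and the Schwarz inequality give
$\bx\cdot C^{-1}\bx\le2S_0$. Therefore
\begin{equation}\label{range}
0\le S\le S_0 .
\end{equation}
The ratio $\xi=S/S_0$ does not depend on the amplitude of the field. At given
$t$ and $t'$ the excitonic response is thus a superposition of free-carrier
responses at intensities reduced by factors $0\le\xi\le1$. In particular, $K$
is an entire function of the intensity.

The known theories are recovered as follows. For $Z=0$ and
$\bA=-{\bf F}\sin(\Omega t)/\Omega$, only $n=0$ remains. Equation (\ref{S0})
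gives
\begin{equation}
S_0=\frac{\omega_F}{\Omega}\Bigl[\Omega\tau-\sin\Omega\tau\cos2\Omega T
-\frac{8\sin^2\frac{\Omega\tau}2\sin^2\Omega T}{\Omega\tau}\Bigr]
\end{equation}
with $\omega_F=F^2/4\Omega^2$, which is the phase found in Ref.~\cite{JJ}. For
$\bE=0$ and $\Phi=1$, every average equals one. The series is then the Coulomb
heat kernel continued to real time, whose spectrum is Elliott's. For a static
field, $\bx=-\bE s(\tau-s)/2$ and $S=\xi E^2\tau^3/24$, and scaling shows that
the distribution of $\xi$ depends only on $n$ and $d$. The $n$th Coulomb term
is then an average of Franz-Keldysh line shapes in the formal dimension $d-n$,
at the fields $\sqrt\xi\,E$.

For a general waveform, let $K_n$ and $\rho_n$ denote the terms of order $n$.
With $\Phi=1$, the substitution $u^2=a\sigma/(1+a\sigma)$ reduces the first
correction to an integral along the orbit:
\begin{align}
K_1&=K_0\,Z\int_0^\tau ds\,\Bigl(\frac{2i}{\pi\sigma}\Bigr)^{1/2}
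g_d\Bigl(\frac{\bx^2}{2\sigma}\Bigr),\nonumber\\
g_d(y)&=\int_0^1du\,(1-u^2)^{(d-3)/2}e^{iyu^2}.\label{first}
\end{align}
Here $g_3$ is a Fresnel integral and $g_2(y)=\frac\pi2e^{iy/2}J_0(y/2)$.

We turn to the spectrum. For Gaussian broadening of any width,
Eqs.~(\ref{B}) and (\ref{bound}) allow Eq.~(\ref{main}) to be transformed term
by term. For Lorentzian broadening they give, with $k=n+2-d\ge1$,
\begin{equation}
|\rho_n(\omega,T)|\le\frac{Z^{d-2}}{\pi^2}\,\zeta(k+1,\nu)
\Bigl(\frac R\gamma\Bigr)^{k/2},
\end{equation}
which decreases geometrically if $\gamma>E_b$. To reach narrower lines we shall
prove that the exponential growth in Eq.~(\ref{B}) cancels in the sum:
\begin{equation}\label{poly}
|K(t,t')|\le c\,\tau^2\qquad(\tau\ge1).
\end{equation}

For this purpose we return to $\lambda=1$, where the exponential in
Eq.~(\ref{In}) has modulus $e^{-Q/2}$ with $Q=\by\cdot(1+M^2)^{-1}\by$. Put
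$m_j=M_{jj}=a_j\sigma(s_j)$ and $q(s)=|\bx(s)|/\sqrt{\sigma(s)}$, and let $m_l$
be the largest $m_j$. The Schwarz inequality gives
$|\by_l|^2\le Q\,(1+M^2)_{ll}$. Since $M_{lj}^2\le m_lm_j\le m_l^2$, we find
\begin{equation}\label{Q}
Q\ge\frac{q(s_l)^2}{n\,(m_l+1/m_l)} .
\end{equation}
For $n=1$, Eq.~(\ref{quadrant}) bounds the weight of the $a$ integral by
$c\,\sigma^{-1/2}m^{-1/2}(1+m)^{-1}dm$. This weight is invariant under
$m\to1/m$, and $\int_0^1dm\,m^{-1/2}e^{-q^2m/4}\le c/(1+q)$. Consequently
\begin{equation}
|U_1|\le c\,\tau^{-d/2}\int_0^\tau\frac{ds}{\sqrt\sigma+|\bx(s)|}.
\end{equation}
Now $\bx(s)=\theta\br+{\bf b}$, where $\theta=s/\tau$ and ${\bf b}$ is
independent of $\br$. The function $r^{-1}(1+|\br+{\bf b}|)^{-1}$ is at most
$r^{-1}$ for $r<1$, and at most $r^{-2}+(1+|\br+{\bf b}|)^{-2}$ for $r>1$. Its
$L^{2d/3}$ norm is therefore bounded uniformly in ${\bf b}$. Rescaling $\br$ by
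$\sqrt\sigma/\theta$ yields
\begin{equation}\label{Lp}
\|VU_1\|_{2d/3}\le\frac{c}{\tau^{d/2}}
\int_0^\tau\frac{ds}{\sigma^{1/4}\theta^{1/2}}=c\,\tau^{3/4-d/2}.
\end{equation}
The norm is taken in $\br$, and the bound is uniform in $\br'$. The same bound
holds for $U_1V$ with the end points interchanged.

The terms with $n\ge4$ can be resummed:
\begin{align}
\sum_{n\ge4}U_n=-\iint_{t'<t_1<t_2<t}&dt_1dt_2\,U_1(t,t_2)V\nonumber\\
&\times U(t_2,t_1)\,VU_1(t_1,t').\label{rem}
\end{align}
In three dimensions Eq.~(\ref{Lp}) is an $L^2$ bound. Unitarity of $U$ then
bounds the kernel of Eq.~(\ref{rem}) by
$c(\int_0^\tau ds\,s^{-3/4})^2=c\,\tau^{1/2}$. In two dimensions we divide
$[t',t]$ into at most $\tau+1$ intervals of length at most one. On each
interval both outer factors have space-time $L^{4/3}$ norm at most $c$, by
Eq.~(\ref{Lp}). The Strichartz estimates \cite{KT}, whose hypotheses are
unitarity and Eq.~(\ref{bound}), show that each pair of intervals contributes
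at most $c$. The total is at most $c(1+\tau)^2$. These estimates are uniform in
$\epsilon$, and the terms with $n\le3$ are covered by Eq.~(\ref{bound}). This
proves Eq.~(\ref{poly}).

Now keep only the orders $n\le N$ and the times
$|\tau|\le\tau_N=N\ln2/(4E_b+\gamma)$ in Eq.~(\ref{rho}), and call the result
$\rho^{(N)}$. The omitted times are controlled by Eq.~(\ref{poly}). The omitted
orders are controlled by
$\sum_{n>N}\beta_n(R\tau_N)^{n/2}\le2^{-N}B(4\tau_N)$, because for $n>d$ the
right side of Eq.~(\ref{bound}) increases with $\tau$. For every Lorentzian
width $\gamma>0$ we obtain, as $N\to\infty$,
\begin{equation}\label{error}
|\rho-\rho^{(N)}|=O\bigl(N^2\,2^{-N\gamma/(4E_b+\gamma)}\bigr),
\end{equation}
uniformly in $\omega$, in $T$ and in the driving field.

Equation (\ref{main}) also fixes the moments of the field-induced change
$\Delta\rho=\rho-\rho|_{\bE=0}$. At short times $S_0=E(T)^2\tau^3/24+O(\tau^4)$.
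By Eq.~(\ref{range}), $|e^{-iS}-1|\le S_0$ in every order, so that
\begin{equation}
\Delta K=(2\pi i\tau)^{-d/2}
\Bigl[-\frac{i}{24}E(T)^2\tau^3+O(|\tau|^{7/2})\Bigr].
\end{equation}
We define moments with a factor $e^{-\delta^2\omega^2/2}$, where $\delta\to0$.
The $k$th moment is then the limit of
$\int d\tau\,w\,\Delta K\,(-i\partial_\tau)^kh_\delta$, where $h_\delta(\tau)$
is a normalized Gaussian of width $\delta$. It follows that
\begin{gather}
\int d\omega\,\Delta\rho=\int d\omega\,\omega\,\Delta\rho=0\qquad(d=2,3),
\nonumber\\
\int d\omega\,\omega^2\Delta\rho^{2D}(\omega,T)=\frac{E(T)^2}{24\pi}.
\label{sum}
\end{gather}
Conservation of area is well known in electroabsorption, and for free carriers
in a weak static field Eq.~(\ref{sum}) is implicit in the third-derivative line
shape \cite{sumrules}. Here it holds at every instant and for any field. It is
independent of the strength and form factor of the interaction, and of the
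linewidth.

The interaction does change the way in which $\Delta\rho^{2D}$ dies out above
the gap. Consider a harmonic field, Gaussian broadening and $\Phi=1$. In the
variables $\theta_j=s_j/\tau$ and $\tau a_j$, the weight of
$\langle\cdots\rangle_n$ is independent of $\tau$. Moreover, $S/\tau$ is a
$\tau$-independent quadratic form of the function
$\theta\mapsto\bA(T+\tau\theta-\tau/2)$ in $L^2(0,1)$. By Eq.~(\ref{range}) its
norm is at most $1/2$. Hence $S$ is smooth in $\tau$, and its derivatives have
polynomial bounds that are uniform in $n$ and in the integration variables.

The free term of $w\Delta K$ is smooth through $\tau=0$, so its transform falls
faster than any power of $\omega$. For $\tau\ge0$ the other terms add up to
$\tau^{5/2}f_1(\tau)+\tau^3f_2(\tau)$, with $f_1$ and $f_2$ smooth and rapidly
decreasing. The value $f_1(0)$ comes from $n=1$. There
$\xi\to1-3u^2\theta(1-\theta)$ as $\tau\to0$. The weights in
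Eq.~(\ref{first}) give $\langle u^2\rangle=1/2$ and
$\langle\theta(1-\theta)\rangle=1/8$, so $\langle\xi\rangle_1\to13/16$. With
$\beta_1^{2D}=\pi^{3/2}$, the leading singular term is
$(13/768)\sqrt{\pi R}\,E^2(i\tau)^{5/2}$. A singularity $(i\tau)^{5/2}$
contributes $\omega^{-7/2}/\Gamma(-5/2)$ to the transform \cite{Erdelyi}. For
$\omega\to+\infty$ we therefore have
\begin{equation}\label{tail}
\Delta\rho^{2D}=-\frac{65}{2048}\,\frac{\sqrt R\,E(T)^2}{\omega^{7/2}}
+O(\omega^{-4}).
\end{equation}
This tail is absent from the free-carrier theory.

We next ask whether a strong field restores the free-carrier spectrum. Let
$\bE=F(\cos\Omega t,\eta\sin\Omega t)$, with any ellipticity $|\eta|\le1$, and
keep $Z$, $\Omega$ and a Gaussian width $\gamma$ fixed. We shall prove that,
for $F\ge1$,
\begin{align}
\sup_\omega\bigl|(\rho-\rho_0)^{2D}_{\rm ave}\bigr|&\le cF^{-1/3},\nonumber\\
\sup_\omega\bigl|(\rho-\rho_0-\rho_1)^{3D}_{\rm ave}\bigr|&\le cF^{-1/3}.
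\label{strong}
\end{align}

We work at $\lambda=1$ and combine $e^{-Q/2}\le Q^{-1/5}$ with Eq.~(\ref{Q}).
Summing over all $l$, instead of selecting the largest $m_l$, can only increase
the bound. Let $M'$ be the matrix $M_{jk}-M_{jl}M_{lk}/m_l$, with $j,k\ne l$.
Eliminating row and column $l$ gives
\begin{equation}
\det(1+M)\ge(1+m_l)\det(1+M').
\end{equation}
By Eq.~(\ref{defs}), $M'$ is block diagonal, and its two blocks are the
matrices $M$ of the intervals $[0,s_l]$ and $[s_l,\tau]$. All variables other
than $s_l$ and $a_l$ can thus be integrated with Eq.~(\ref{norm}). The
remaining integral $\int dm\,m^{-1/2}(1+m)^{-d/2}(m+1/m)^{1/5}$ is finite, so
that
\begin{align}
|K_n|\le{}&\frac{c\,2^{nd/4}n^{1/5}}{\tau^{d/2}}(R\tau)^{(n-1)/2}
\sum_{l=1}^n\beta_{l-1}\beta_{n-l}\nonumber\\
&\times\int_0^\tau ds\,\sigma^{-1/2}q^{-2/5}.\label{Kn}
\end{align}

The first Cartesian component of the closed orbit is
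$-(F/\Omega^2)\,{\rm Re}(e^{i\Omega t'}\chi)$, where
$\chi=e^{i\Omega s}-(1-\theta)-\theta e^{i\Omega\tau}$. The triangle inequality
gives
\begin{align}
|\chi|&\ge1-\bigl[1-4\theta(1-\theta)\sin^2(\Omega\tau/2)\bigr]^{1/2}
\nonumber\\
&\ge2\theta(1-\theta)\sin^2(\Omega\tau/2).
\end{align}
At fixed $\tau$ and $s$, the average over $T$ in Eq.~(\ref{Kn}) involves only
the integrable function $|\cos|^{-2/5}$. The $s$ integral then involves only
$[\theta(1-\theta)]^{-7/10}$, which is also integrable. We sum over $n$ using
Eq.~(\ref{B}), and keep Eq.~(\ref{bound}) as an alternative estimate. The
result is
\begin{equation}\label{avg}
\sum_{n\ge d-1}|K_n|_{\rm ave}\le\frac{c\,e^{c\tau}}{\sqrt\tau}
\min\Bigl\{1,\Bigl[\frac{\sqrt\tau}{F\sin^2(\Omega\tau/2)}\Bigr]^{2/5}\Bigr\}.
\end{equation}
For $\tau<\pi/\Omega$ this is at most
$c\,\tau^{-1/2}\min\{1,F^{-2/5}\tau^{-3/5}\}$, whose integral is at most
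$cF^{-1/3}$. For $\tau>\pi/\Omega$ the singularities
$|\sin(\Omega\tau/2)|^{-4/5}$ are integrable, and the Gaussian $w$ overcomes
$e^{c\tau}$. This range contributes at most $cF^{-2/5}$, which completes the
proof of Eq.~(\ref{strong}). For a Lorentzian line of any width the left sides
of Eq.~(\ref{strong}) still tend to zero, by Eqs.~(\ref{poly}) and (\ref{avg})
and dominated convergence.

For the Coulomb interaction the exponent $1/3$ is exact. To see this, set
$\tau=F^{-2/3}\tau'$ and $\omega=F^{2/3}\omega'$, and multiply the differences
in Eq.~(\ref{strong}) by $F^{1/3}$. The range $|\tau|>\pi/\Omega$ drops out as
$F\to\infty$, and Eq.~(\ref{avg}) dominates the rest. At fixed $\tau'$ the
orders $n\ge d$ vanish, and the field becomes constant during the lifetime of
the pair. The limit is the Fourier transform of the static-field term
$K_{d-1}$, averaged over the fields $(\cos\Omega T,\eta\sin\Omega T)$. This
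function is integrable and behaves as $|\tau'|^{-1/2}$ near zero, so its
transform cannot vanish identically.

We close with the consequences for experiment. The small parameter just found
is $(R/\Theta)^{1/2}$, where $\Theta=(F^2/2)^{1/3}$ is the electro-optic
energy. In GaAs $R\simeq4$ meV, and the field of 1 MV/m proposed in
Ref.~\cite{JJ} gives $\Theta\simeq9$ meV. The parameter is then about $0.7$,
and a tenfold reduction would need a field a thousand times larger. Excitonic
corrections should therefore remain important well beyond the ionization
field. By contrast, the second moment in Eq.~(\ref{sum}) is $e^2E^2/24\pi$ in
ordinary units and contains no material parameter. It could serve to calibrate
the terahertz field inside a quantum well or monolayer, provided that the bands
are parabolic over the range where $\Delta\rho$ is appreciable. We have not
evaluated Eq.~(\ref{main}) numerically. Its $n$th term is a $2n$-fold integral
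with a positive weight. For $\gamma\ll E_b$ many orders contribute and largely
cancel, so direct evaluation will be most economical when $\gamma$ or $\Theta$
is at least comparable to $E_b$.

In conclusion, the dynamical Franz-Keldysh effect of interacting electron-hole
pairs is given exactly by the zero-field Coulomb series, with each term
multiplied by an averaged phase built from the classical orbit. This
representation yields field-independent error bounds, exact moments, the
high-energy tail in two dimensions, and the rate at which excitonic effects
fade in strong fields.

\begin{thebibliography}{99}
\bibitem{sing} By Eqs.~(\ref{main}) and (\ref{range}), the only parts of $K$
that are not integrable at $\tau=0$ are $(2\pi i\tau)^{-d/2}$ and, for $d=3$,
$Z/2\pi i\tau$. Neither depends on the field, and both are read with
$\tau\to\tau-i0$.
\end{thebibliography}

\end{document}
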